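\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\Sb}{\overline{S}}

\title[Irreducible train tracks from matched prongs]{Irreducible generic train tracks from matched prongs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Griebenow's theorem that a pseudo-Anosov homeomorphism admits an invariant train track with irreducible transition matrix. The track is drawn directly in the flat structure, with one switch on each stable prong, and the only dynamical input is the density of the prongs. The track is trivalent, which answers a question of Griebenow, and its transition matrix is primitive.
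\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An invariant train track turns a pseudo-Anosov homeomorphism $f$ into a nonnegative integer matrix, and Perron--Frobenius theory applies in full when this matrix is irreducible. Irreducibility can fail because of \emph{infinitesimal} branches, which are permuted instead of stretched. Griebenow \cite[Theorem 1.1]{G} proved that an irreducible invariant track always exists, and asked whether it can be taken generic, that is, trivalent \cite[Question 1.2]{G}. We give an elementary construction which reproves the theorem and answers the question.

\begin{thm}\label{mainthm}
Let $f$ be a pseudo-Anosov homeomorphism of an orientable finite-type surface. Then $f$ has a generic invariant train track, with a support map taking switches to switches, whose transition matrix is primitive and hence irreducible.
\end{thm}

The idea is to put the switches on the stable prongs, since $f$ permutes these prongs and contracts them. We slit the surface along initial segments of the unstable prongs, chosen so that each stable prong first meets the slits at a tip. The slits and short pieces of the stable prongs cut the surface into rectangles. The track has a switch at each tip and a branch across each rectangle, and the support map slides points along stable leaves. Every rectangle has positive width, which $f$ expands, so no branch is infinitesimal.

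\subsection{Connections to literature}\label{discuss}

The proof in \cite{G} builds a veering triangulation from Agol's periodic splitting sequence \cite{A}, locates the infinitesimal branches using the Agol--Tsang structure theorem for flow graphs \cite{AT}, and shows that they can be contracted. The contraction is what destroys genericity. None of these results is used here. The older construction of Papadopoulos--Penner \cite[Theorem 4.1]{PP} is discussed in \cite[Section 1.1]{G}, following an observation of Leininger. Its support map need not take switches to switches, so irreducibility for a power of $f$ need not pass to $f$. The tracks of Bestvina--Handel \cite{BH} and Hironaka--Tsang \cite{HT} in general have infinitesimal branches, and only the block of the matrix indexed by the other branches is irreducible.

Several of our ingredients are borrowed. Cutting along segments of prongs is the classical way to build a Markov partition; see \cite{FLP}, \cite{CB} and, for a recent account, \cite{C}. Slitting along unstable prongs and collapsing stable segments is a standard source of train tracks. It is used in \cite[Section 3]{HT}, and Kin--Mizutani \cite[Section 2]{KM}, crediting Tsang, record that the track is invariant when the slits are contained in their image. The point added here is the choice of slits in Proposition \ref{matching}, which is a stable matching between the two families of prongs. Its proof adapts the deferred acceptance argument of Gale--Shapley \cite{GS} and Conway's observation that stable matchings form a lattice (see \cite{K}).

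\section{Background}\label{background}

Throughout, $S$ is a connected orientable surface of finite type, without boundary and with $\chi(S)<0$, and $f\colon S\to S$ is pseudo-Anosov with stretch factor $\lambda>1$. Let $\Sb$ be the closed surface obtained by filling in the punctures. Let $\Sigma\subseteq\Sb$ be the finite nonempty set of punctures and singularities, and put $S^\circ=\Sb\setminus\Sigma$.

The invariant measured foliations give $S^\circ$ flat charts in which unstable leaves are \term{horizontal}, stable leaves are \term{vertical}, and
\[
f(x,y)=(\pm\lambda x,\ \pm\lambda^{-1}y)+\text{constant}.
\]
Each $s\in\Sigma$ is a cone point of angle $k\pi$, where $k\ge1$, and $k\ge 3$ unless $s$ is a puncture. There are $k$ horizontal and $k$ vertical leaves of $S^\circ$ issuing from $s$, alternating at right angles. We call them the \term{prongs} with \term{base} $s$. In total there are $N$ horizontal and $N$ vertical prongs for some $N$, and $f$ permutes each family. We need one classical fact.

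\begin{prop}[{\cite[Expos\'e 9]{FLP}; see also \cite[Section 2.1]{HT}}]\label{dense}
No prong returns to $\Sigma$, and every prong is dense in $\Sb$.
\end{prop}

In particular, the prongs in each family are disjoint rays of infinite length.

\subsection{Train tracks}\label{tts}

We use the definitions of \cite{G}; see also \cite{PH}. A \term{train track} is a finite graph $\tau\subseteq S$ whose edges (\term{branches}) share a tangent line at each vertex (\term{switch}), and which has no nullgon, unpunctured monogon or unpunctured bigon as a complementary region. It is \term{generic} if it is trivalent. A \term{train path} is a $C^1$ immersed path in $\tau$ from a switch to a switch.

The track is \term{invariant} if there is a $C^1$ map $\sigma\colon S\to S$, homotopic to the identity, which sends $f(\tau)$ into $\tau$ and whose differential sends the tangent lines of $f(\tau)$ isomorphically to those of $\tau$. Such a $\sigma$ is a \term{support map}. If it takes switches to switches, the \term{transition matrix} $M$ is defined: its $(b',b)$ entry counts the passes of the train path $\sigma(f(b))$ over the branch $b'$. The matrix is \term{irreducible} if each entry is positive in some power $M^n$ with $n>0$, and \term{primitive} if a single $n$ works for all entries.

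\section{Dynamics of slit systems}\label{slits}

\subsection{Matching the prongs}

A \term{slit} is a compact initial segment of a horizontal prong, of positive length and including the base. Its other endpoint is its \term{tip}. A \term{slit system} is a union $U$ of $N$ slits, one in each horizontal prong.

By Proposition \ref{dense}, a vertical prong meets every slit infinitely often, while a bounded initial segment of it meets $U$ only finitely often. The first point at which a vertical prong meets $U$ is called a \term{visible} point of $U$. Shortening slits cannot hide a point:
\begin{equation}\label{mono}
\text{if $U'\subseteq U$, a visible point of $U$ which lies in $U'$ is a visible point of $U'$.}
\end{equation}

\begin{defn}
A slit system is \term{matched} if every tip is visible. Since there are $N$ tips and $N$ visible points, it is equivalent to ask that every visible point be a tip.
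\end{defn}

\begin{prop}\label{matching}
There is a matched slit system $U$ with $U\subseteq f(U)$.
\end{prop}

\begin{proof}
Fix any slit system $W_0$. In each vertical prong choose a bounded initial segment which meets every slit of $W_0$, and let $X$ be the finite set where these segments meet $W_0$. Consider the slit systems $W\subseteq W_0$ in which each slit either is a whole slit of $W_0$ or ends at a visible point of $W$ lying in $X$. This family is finite and contains $W_0$, so it has a minimal member $W$.

Suppose $W$ is not matched. Then some tip is not visible, so $W$ contains a whole slit of $W_0$, and therefore all visible points of $W$ lie in $X$. Also, some visible point is not a tip. Cut its slit back to that point. By \eqref{mono} the result is a smaller member of the family, a contradiction. So $W$ is matched.

The image of a matched system under $f$ is matched. By \eqref{mono}, so is the intersection of two matched systems, since each of its tips is a tip of one of them. As $f$ multiplies the lengths of slits by $\lambda$, we have $W\subseteq f^m(W)$ for some $m\geq1$. Then
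\[
U=W\cap f(W)\cap\dots\cap f^{m-1}(W)
\]
is matched, and $f(U)=f(W)\cap\dots\cap f^m(W)$ contains $U$.
\end{proof}

\subsection{Rectangles and ties}

Fix such a system $U$. For a vertical prong $v$, let $p_v$ and $q_v$ be the first and second points at which $v$ meets $U$, and let $J_v$ be the open segment of $v$ between its base and $q_v$. The tips are exactly the points $p_v$, one on each vertical prong, so $q_v$ is interior to a slit. See Figure \ref{fig:switch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[line width=1.6pt] (-3.5,-1.4)--(3.5,-1.4);
\draw[line width=1.6pt] (-3.5,1.4)--(3.5,1.4);
\draw[line width=1.6pt] (-3.5,0)--(0,0);
\draw[dashed] (0,-1.4)--(0,1.4);
\draw[blue,thick] (0,0)--(3.5,0) node[right] {$\tau$};
\draw[blue,thick] (0,0) parabola (-3.5,1);
\draw[blue,thick] (0,0) parabola (-3.5,-1);
\fill (0,-1.4) circle (2.5pt) node[below] {base of $v$};
\fill (0,0) circle (2pt) node[below right] {$p_v$};
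\fill (0,1.4) circle (2pt) node[above] {$q_v$};
\node[right] at (0,0.75) {$J_v$};
\end{tikzpicture}
\caption{The segment $J_v$ (dashed), the slits meeting it (thick), and the track $\tau$ of Section \ref{citts} (blue).}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{rectangles}
Cutting $\Sb$ along $U$ and all the $J_v$ yields finitely many Euclidean rectangles.
\end{lemma}

\begin{proof}
We are cutting along a finite graph. It contains an initial segment of every prong, and it has a T-junction at each $p_v$ and each $q_v$. So each piece $R$ is a compact flat surface without interior cone points, whose boundary is geodesic apart from corners of angle $\pi/2$. There is at least one corner, because no prong is a closed leaf. By Gauss--Bonnet the number of corners is $4\chi(R)$. Hence $R$ is a flat disk with four right-angled corners, which is a rectangle.
\end{proof}

Each $J_v$ accounts for three vertical sides of rectangles: two which meet at $p_v$ on the side of the slit, and one on the other side.

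A \term{tie} is either one of the $J_v$ or an open vertical segment crossing the interior of a rectangle from bottom to top. Let $U^-$ be $U$ with its tips removed. The ties partition $\Sb\setminus U^-$ and have their endpoints in $U^-$, so they are the maximal vertical segments disjoint from $U^-$.

\begin{lemma}\label{ties}
The map $f$ sends each tie into a tie, and it sends $J_v$ into $J_{f(v)}$.
\end{lemma}

\begin{proof}
Since $U\subseteq f(U)$, we have $U^-\subseteq f(U^-)$. The image of a tie is thus a vertical segment disjoint from $U^-$, and so lies in a tie. The image of $J_v$ is moreover an initial segment of the prong $f(v)$.
\end{proof}

\section{Constructing irreducible train tracks}\label{citts}

Place a switch at each tip $p_v$. In flat coordinates centered at $p_v$, with the slit along the negative $x$-axis, draw the three short arcs
\begin{equation}\label{model}
\{y=0,\ x\ge0\},\qquad \{y=x^2,\ x\le 0\},\qquad \{y=-x^2,\ x\le0\}.
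\end{equation}
One arc starts from each of the three vertical sides along $J_v$. So every rectangle $R$ receives one arc at each of its two vertical sides. Join these two arcs through the interior of $R$ to form a branch $b_R$ which is the graph of a smooth function of $x$. Let $\tau\subseteq S^\circ$ be the union of the branches.

Every tie meets $\tau$ exactly once, transversely. Let $c\colon \Sb\setminus U^-\to\tau$ collapse each tie to this point of intersection.

\begin{lemma}\label{track}
The graph $\tau$ is a generic train track on $S$.
\end{lemma}

\begin{proof}
By \eqref{model}, $\tau$ is trivalent and has a tangent line at each switch. It remains to identify the complementary regions. Each branch $b_R$ divides $R$ into two halves, each lying between $b_R$ and a segment of a slit.

Let $s\in\Sigma$ have slits $u_1,\dots,u_k$ in cyclic order, with indices modulo $k$. Walk from the tip of $u_i$ in to $s$ and out to the tip of $u_{i+1}$, keeping to the side of the sector between them, which has angle $\pi$. Each half-rectangle along the way is glued to the next along a component of some $J_v\setminus\{p_v\}$. Together they form a strip between the walk and a train path, whose height is positive except at the two tips. Every half-rectangle lies in exactly one such strip. Gluing the $k$ strips around $s$ along the slits gives a disk containing $s$, with one cusp at each tip.

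Thus every component of $S\setminus\tau$ is a once-punctured $k$-gon with $k\ge1$ or an unpunctured $k$-gon with $k\ge3$.
\end{proof}

By Lemma \ref{ties}, $f(\tau)$ lies in the domain of $c$.

\begin{lemma}\label{carried}
The restriction of $c$ to $f(\tau)$ extends to a support map $\sigma\colon S\to S$ taking switches to switches.
\end{lemma}

\begin{proof}
Lemma \ref{ties} gives $c(f(p_v))=p_{f(v)}$, so switches go to switches. Both $f(\tau)$ and $\tau$ are transverse to the vertical foliation, and $c$ preserves the local coordinate $x$. So any $C^1$ extension is an isomorphism on tangent lines, and we need only find one which is homotopic to the identity.

Call a vertical vector $w$ at $z\in S^\circ$ \emph{admissible} if the vertical segment from $z$ with displacement $w$ stays in $S^\circ$, and write $z+w$ for its endpoint. The admissible vectors at $z$ form an interval containing $0$. Let $h(z)$ be the displacement from $z$ to $c(z)$ along their tie. It is admissible. It is also $C^1$ on $\Sb\setminus U$, where locally $h(x,y)=(0,\varphi(x)-y)$ and the graph of $\varphi$ is part of a train path.

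Now suppose $z\in f(\tau)\cap U$. Since $U\subseteq f(U)$ and $f(\tau)$ meets $f(U)$ only at its tips, $z$ is a tip of both systems. Near $z$ the track $f(\tau)$ is then given by \eqref{model} with $\lambda^{-3}x^2$ in place of $x^2$. On this part of $f(\tau)$, the field $h$ agrees with the smooth field $(0,(\lambda^3-1)y)$.

Hence $h|_{f(\tau)}$ extends to an admissible $C^1$ field near each point of $f(\tau)$. A partition of unity combines these into a compactly supported admissible $C^1$ field $H$ on $S^\circ$ which equals $h$ on $f(\tau)$. The maps $z\mapsto z+tH(z)$ for $0\le t\le1$, extended by the identity over the singularities, form a homotopy from the identity of $S$ to the required map $\sigma$.
\end{proof}

Let $M$ be the transition matrix determined by $\sigma$.

\begin{lemma}\label{primitive}
The matrix $M$ is primitive.
\end{lemma}

\begin{proof}
Put $g=c\circ f|_\tau=\sigma\circ f|_\tau$. This map takes switches to switches and train paths to train paths, so the $(b_{R'},b_R)$ entry of $M^n$ counts the passes of $g^n(b_R)$ over $b_{R'}$. As there are finitely many rectangles, it suffices to fix $R$ and $R'$ and show that $g^n(b_R)$ meets the interior of $b_{R'}$ for all large $n$.

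Let $\gamma$ be the horizontal segment crossing $R$ at mid-height, so that $c(\gamma)=b_R$. Since $f$ sends ties into ties, $g\circ c=c\circ f$, and therefore $g^n(b_R)=c(f^n(\gamma))$. So we need only show that $f^n(\gamma)$ meets the interior of $R'$.

By Proposition \ref{dense}, there is an $L$ such that every horizontal prong enters the interior of $R'$ before reaching length $L$. A horizontal segment of length $L$ which starts on a vertical prong, close enough to its base, runs closely parallel to a horizontal prong, and so also enters the interior of $R'$. Now $\gamma$ starts on some $J_v$. Hence $f^n(\gamma)$ starts on a vertical prong, at most $\lambda^{-n}|J_v|$ along it from the base, and has length $\lambda^n|\gamma|$. For all large $n$ it therefore meets the interior of $R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Build $\tau$ from the slit system of Proposition \ref{matching}. It is a generic train track by Lemma \ref{track}. By Lemma \ref{carried} it is invariant under $f$, with a support map taking switches to switches, and by Lemma \ref{primitive} its transition matrix is primitive.
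\end{proof}

\end{document}
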